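# Superfluid transition of three-dimensional spin-orbit coupled Fermi gases beyond the ladder approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the leading correction beyond the ladder approximation to the superfluid critical temperature of three-dimensional Fermi gases with spin-orbit coupling (SOC) and weak attraction. In the BCS regime, screening multiplies the mean-field temperature by $e^{-\Lambda}$. We obtain $\Lambda$ for arbitrary linear SOC and reduce it to a single integral for spherical SOC. In that case $\Lambda$ first rises from the Gor'kov–Melik-Barkhudarov value $0.795$, equals $0.861$ when the Fermi level is at the Weyl point, and vanishes at strong SOC. For spherical SOC the expansion remains controlled in the BCS-BEC crossover, where the chemical potential passes through the band bottom. There the correction shifts the inverse scattering length by $-(16\pi/15)\,m\lambda R(\bar\mu/T)$, with $\lambda$ the SOC strength and $R$ an explicit function. This shift is parametrically larger than the effect of pairing fluctuations.

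## I. Introduction

The crossover from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules [1] is usually driven by the scattering length $a$. A spin-orbit coupling $\sum_i\lambda_i\sigma_ik_i$ offers a second route. Three configurations are commonly studied:

1. extreme prolate (EP), with $\lambda_x=\lambda_y=0$ and $\lambda_z=\lambda$;
2. extreme oblate (EO) or Rashba, with $\lambda_x=\lambda_y=\lambda$ and $\lambda_z=0$;
3. spherical (S), with $\lambda_x=\lambda_y=\lambda_z=\lambda$.

For EO and S SOC any attraction binds two fermions into a rashbon [2]. Increasing $\lambda$ at small negative $a$ then produces a rashbon condensate [3,4].

He, Huang, Hu and Liu [5] calculated the critical temperature $T_c$ along this crossover with a $G_0G$ $T$-matrix. They attributed the interval between $T_c$ and the mean-field temperature $T^*$ to a pseudogap. Other finite-temperature studies use Gaussian fluctuations or related $T$-matrices [6], most recently for S SOC [7]. Vyasanakere and Shenoy constructed an approximate non-Gaussian theory [8].

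A ladder approximation does not give $T_c$ correctly even for $a\to0^-$. Without SOC, particle-hole screening lowers $T_c$ by the factor $(4e)^{1/3}$, as shown by Gor'kov and Melik-Barkhudarov (GMB) [9]. With SOC, screening has been estimated in two and quasi-two dimensions [10,11]. The closest work is the numerical study by Lee and Kim [11], who list three dimensions as a possible extension. We know of no three-dimensional calculation.

In this paper we obtain the leading screening correction exactly in two overlapping regimes of the three-dimensional gas. The first is the BCS regime at arbitrary $\lambda/v_F$. The second is the crossover region for S SOC, where no sharp Fermi surface exists and the GMB argument does not apply. The results are Eqs. (2.8), (3.4) and (3.9). They are asymptotic expansions, with remainders established by diagrammatic power counting. We make no claim about convergence or about resonant interactions.

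Section II develops the expansion, Sec. III evaluates it, and Sec. IV summarizes. We set $\hbar=k_B=1$.

## II. Formalism

The Hamiltonian is

$$
\mathcal H=\int d^3r\,\big[\psi^\dagger\hat\xi\psi+U\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\big],\qquad
\hat\xi=\frac{k^2}{2m}+\sum_i\lambda_i\sigma_ik_i-\mu. \tag{2.1}
$$

Here $1/U=1/u-\sum_{\mathbf k}m/k^2$, $u=4\pi a/m<0$, and $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$. We write $n=k_F^3/3\pi^2$, $v_F=k_F/m$ and $k_0=m\lambda$. The chemical potential measured from the band bottom is $\bar\mu=\mu+k_0^2/2m$. The momentum cutoff lies between $\max(k_F,k_0)$ and $1/|a|$. Vacuum ladder insertions replace $U$ by $u$ at each vertex in the usual way.

### A. Free energy at fixed density and pair amplitude

We expand the free energy density at fixed $n$ and fixed pair amplitude $\Psi=|\langle\psi_\downarrow\psi_\uparrow\rangle|$. Furnstahl, Hammer and Puglia used this inversion method to recover the GMB factor without SOC [12]. The reference system is a free gas whose chemical potential $\mu$ and pairing source $\Delta$ reproduce $n$ and $\Psi$. Thus $\mu$ excludes the Hartree shift.

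In the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, time-reversal symmetry gives the reference Hamiltonian and its propagator for $0<\tau<\beta$ the forms

$$
\begin{pmatrix}\hat\xi&\Delta\\ \Delta&-\hat\xi\end{pmatrix},\qquad
\mathcal G(\mathbf r,\tau)=\begin{pmatrix}g&\varphi\\ \varphi&h\end{pmatrix}.
$$

The blocks are the real-space kernels of the following functions of $\hat\xi$:

$$
h_\xi=\frac{\cosh E\tau'-(\xi/E)\sinh E\tau'}{2\cosh(\beta E/2)},\qquad
\varphi_\xi=\frac{\Delta\sinh E\tau'}{2E\cosh(\beta E/2)},\qquad
g_\xi(\tau)=h_\xi(\beta-\tau), \tag{2.2}
$$

with $E=\sqrt{\xi^2+\Delta^2}$ and $\tau'=\beta/2-\tau$.

The first-order self-energy is a constant, so the Legendre transformation cancels all tadpole insertions. The interaction is the product of the four Nambu components, and Wick's theorem turns the remaining second-order diagram into a determinant:

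$$
F=F_0+U\Big(\frac{n^2}{4}+\Psi^2\Big)+F_2+\cdots,\qquad
F_2=-\frac{u^2}{2}\int d^3r\int_0^\beta d\tau\,\det\mathcal G. \tag{2.3}
$$

By time reversal, each block is a quaternion $q_0+i\boldsymbol\sigma\cdot\mathbf q$ with real coefficients. The Schur complement formula then gives

$$
\det\mathcal G=\det g\,\det h+(\det\varphi)^2-\mathrm{tr}\,(g\varphi^\dagger h\varphi^\dagger). \tag{2.4}
$$

For small $\Delta$ we have $\Psi=\Delta\Pi_0$, and the $\Delta^2$ term of $F_0+U\Psi^2$ is $\Delta^2\Pi_0(1+U\Pi_0)$. Here $\Pi_0=\sum_{\mathbf k,\pm}\tanh(\beta\xi_\pm/2)/4\xi_\pm$ is summed over both helicities. Near the transition $|U|\Pi_0\simeq1$. The coefficient of $\Delta^2$ in $F$ therefore vanishes when

$$
\Pi\equiv\Pi_0-\sum_{\mathbf k}\frac m{k^2}=\frac1{|u|}+b,\qquad
b=\frac{\partial F_2}{\partial\Delta^2}\bigg|_{n,T,\,\Delta=0}. \tag{2.5}
$$

Setting $b=0$ defines $T^*(n,a)$. To first order in $b$,

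$$
T_c=T^*(n,a_{\rm eff}),\qquad \frac1{a_{\rm eff}}=\frac1a-\frac{4\pi b}{m}. \tag{2.6}
$$

The quantity $b$ includes both the vertex and the self-energy corrections.

### B. BCS regime

Let $k_Fa\to0^-$ at fixed $\lambda/v_F$. Define the density of states per spin and the Fermi-surface kernel by

$$
N_0=\tfrac12\,\mathrm{tr}\,\langle\mathbf 0|\delta(\hat\xi)|\mathbf 0\rangle,\qquad
s(\mathbf r)=\langle\mathbf r|\delta(\hat\xi)|\mathbf 0\rangle/N_0 .
$$

At the transition, $L=\ln(\bar\mu/T)=1/(N_0|u|)+O(1)$.

The integral (2.3) is dominated by $\tau$ or $\beta-\tau$ of order $1/\bar\mu$. There Eq. (2.2) gives $\varphi=\pm\Delta N_0[L\,s(\mathbf r)+O(1)]$. The $\Delta^2$ terms of $g$ and $h$ contain only one power of $L$. Hence only the last term of Eq. (2.4) is of order $L^2$, and $b=N_0\Lambda[1+O(1/L)]$ with

$$
\Lambda=-\frac1{2N_0}\int d^3r\int\frac{d\omega}{2\pi}\,
\mathrm{tr}\big[G(\mathbf r,i\omega)\,s^\dagger(\mathbf r)\,G(\mathbf r,i\omega)\,s^\dagger(\mathbf r)\big]. \tag{2.7}
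$$

Here $G$ is the kernel of $(i\omega-\hat\xi)^{-1}$.

Higher skeleton diagrams also contain at most two Cooper logarithms at order $\Delta^2$, so each further vertex costs a factor $N_0|u|$. Since $\partial\Pi/\partial\ln T=-N_0$,

$$
T_c=e^{-\Lambda}\,T^*\,[1+O(k_F|a|)]. \tag{2.8}
$$

This holds for arbitrary $\lambda_i$. Here and below, remainders in the expansion parameter are stated up to logarithms.

### C. Propagators for spherical SOC

Both helicity bands can be labeled by a direction $\hat{\mathbf n}$ and a signed momentum $k=k_0+q$. The spin projector is $(1-\boldsymbol\sigma\cdot\hat{\mathbf n})/2$, and $\xi=q^2/2m-\bar\mu$.

All kernels commute with $\boldsymbol\sigma\cdot\hat{\mathbf r}$. We take its eigenvalue $-1$, so that quaternions become complex numbers and $\mathrm{tr}\to2\,\mathrm{Re}$. The angular integral gives the kernel of a function $f(\hat\xi)$ as

$$
\frac1{4\pi^2}\int_{-\infty}^\infty dk\,k^2\,w(kr)f,\qquad
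w(x)=j_0(x)+ij_1(x)=-\frac{ie^{ix}}{x}+\frac{i\sin x}{x^2}.
$$

Since $f$ is even in $q$, adding the contributions of $\pm q$ yields the exact form

$$
f(r)=\frac{e^{ik_0r}}{4\pi^2r}\,(c-\partial_r)\int_{-\infty}^\infty dq\,f\cos qr, \tag{2.9}
$$

$$
c=-ik_0+\frac{1-e^{-2ik_0r}}{2r}=k_0^2\,r\,e^{-ik_0r}w(k_0r). \tag{2.10}
$$

Real-space propagators for linear SOC have also been used in the theory of indirect exchange [13].

### D. Power counting in the crossover region

The sphere of band minima has a one-dimensional density of states. Yang and Sachdev studied its consequences by the renormalization group [14]. At weak attraction the rashbon binding energy is $\gamma^2/m$, with $\gamma=k_0^2|a|$ [2,4]. The crossover region is where $T$ and $|\bar\mu|$ are of this order. The small parameter is

$$
\kappa=\gamma/k_0=m\lambda|a| .
$$

We use units $m=\gamma=1$ in this subsection, so that $k_0=1/\kappa$ and $|u|=4\pi\kappa^2$.

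For times of order one, Eq. (2.9) bounds each line by a constant times

$$
\frac1\kappa\,\frac{e^{-r/r_0}}{r+\kappa},\qquad r_0=O(1). \tag{2.11}
$$

A skeleton diagram of the free energy with $V$ vertices has $2V$ lines. The explicit powers of $\kappa$ from vertices and lines therefore cancel. What remains is a graph of massive three-dimensional $\phi^4$ theory with cutoff $1/\kappa$.

A subgraph of that theory with $V$ vertices and $E$ legs has degree of divergence $3-V-E/2$, and skeleton graphs contain no self-energy insertions. By Weinberg's theorem [15], the contributions to $F$ are

$$
O(\kappa^{-2})\ \ (V=1),\qquad O(\kappa^{-1})\ \ (V=2),\qquad O(1)\ \ (V\ge3), \tag{2.12}
$$

with a logarithm at $V=3$. The term $F_0$ is also $O(\kappa^{-2})$.

Short times do not change these powers. A particle line with $\tau\sim\ell^2$ and $\kappa<\ell\ll1$ has range $\ell$ and size $\kappa^{-1}\ell^{-2}$. A four-leg subgraph of such lines has $V-1$ integrations of size $\ell^5$ and $2V-2$ lines. It is of order $\kappa^2\ell^{V-1}$, which is smaller than a bare vertex. Subgraphs with fewer legs need $h$ or $\varphi$ lines, because the vacuum has no self-energy. At momentum $q\sim1/\ell$ these lines carry the extra factors $\Delta^2\ell^4$ and $\Delta\ell^2$. Short times thus add only logarithms.

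At $T_c$ the ladder diagrams must be summed, which produces a pair propagator $\propto1/Q^2$. This singularity is integrable in three dimensions. The soft pairs form a classical O(2) field whose quartic coupling is of order $\kappa^2$. They shift $T_c$ at relative order $\kappa^2$, and critical fluctuations enter at the next order in that coupling [16].

Hence $F_2$ supplies the entire relative correction of order $\kappa$. Iterating $F_2$, or including any other diagram, contributes at order $\kappa^2$.

It remains to check that the leading-order transition is continuous, because the Hartree field $X$ is as large as $\Delta$. With $\xi$ shifted by $-X$, the grand potential is

$$
\frac{\Delta^2+X^2}{|u|}+\frac{k_0^2}{4\pi^2}\int dq\,\big[\xi-2T\ln\big(2\cosh(\beta E/2)\big)\big].
$$

We use the convexity argument of Bach, Lieb and Solovej [17]. Both $\xi$ and $E^2$ are affine in the variables $(X,\ \Delta^2+X^2)$, and $-\ln\cosh\sqrt z$ is strictly convex. The minimizer is therefore unique and varies continuously, so Eq. (2.5) locates the transition.

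## III. Results and discussions

### A. Spherical SOC in the BCS regime

Write $\bar\mu=p^2/2m$. The Fermi surfaces lie at $k=k_0\pm p$, so

$$
k_F^3=p^3+3k_0^2p,\qquad N_0=\frac{m(k_0^2+p^2)}{2\pi^2p}.
$$

Equation (2.9) gives

$$
s=e^{ik_0r}\,\frac{p\sin pr+c\cos pr}{(k_0^2+p^2)\,r},\qquad
G=-\frac{m}{2\pi r}\,e^{i(k_0+Q)r}\,\frac{Q+ic}{Q}, \tag{3.1}
$$

where $Q^2=p^2+2im\omega$ and $\mathrm{Im}\,Q>0$.

As $\omega$ increases, $Q$ runs from $e^{3i\pi/4}\infty$ to $-p$, and then from $p$ to $e^{i\pi/4}\infty$. Closing the contour in the upper half plane gives

$$
-\int\frac{d\omega}{2\pi}G^2=\frac{m\,e^{2ik_0r}}{8\pi^3i\,r^2}\int_{-p}^{p}\frac{dQ}{Q}\,e^{2iQr}(Q+ic)^2, \tag{3.2}
$$

where the path passes above the origin. The term proportional to $1/Q$ produces $\mathrm{si}(z)=-\int_z^\infty dt\,\sin t/t$. The phases $e^{2ik_0r}$ cancel in Eq. (2.7).

Set $x=pr$ and $y=k_0/p$, and measure $c$ in units of $p$:

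$$
c=-iy+\frac{1-e^{-2iyx}}{2x},\qquad \frac{\lambda}{v_F}=\frac{y}{(1+3y^2)^{1/3}}. \tag{3.3}
$$

We obtain

$$
\boxed{\;\Lambda_{\rm S}=\frac1{(1+y^2)^3}\int_0^\infty\frac{dx}{x^2}\,\mathrm{Re}\Big\{\Big[\frac{\sin2x-2x\cos2x}{2x^2}+\frac{2c\sin2x}{x}-2c^2\,\mathrm{si}(2x)\Big](\sin x+c^*\cos x)^2\Big\}\;} \tag{3.4}
$$

The standard Cooper integral gives $\Pi=N_0\ln(8e^{\gamma_E}\bar\mu/\pi T)-mp/\pi^2$, where $\gamma_E$ is Euler's constant. The asymptotically exact critical temperature is therefore

$$
T_c=\frac{8\bar\mu}{\pi}\exp\Big[\gamma_E-\frac{\pi}{2p|a|(1+y^2)}-\frac{2}{1+y^2}-\Lambda_{\rm S}(y)\Big]. \tag{3.5}
$$

**(I) Weak SOC.** At $y=0$ the integral equals $\Lambda_0=(1+2\ln2)/3\approx0.795$, the GMB value.

For small $y$, $c=y^2x-\frac{2i}3y^3x^2-\frac13y^4x^3+\cdots$. The coefficient of $y^2$ in the integral is

$$
\int_0^\infty dx\Big[\frac{2\sin2x\sin^2x}{x^2}-\frac14\frac{d}{dx}\frac{\sin^22x}{x^2}\Big]=2\ln2+1=3\Lambda_0 .
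$$

It cancels the $y^2$ term of the prefactor. This is a check on Eq. (3.4): SOC is an SU(2) gauge field, and the square of its field strength is of order $\lambda^4$.

For $x\gg1$ the nonoscillating part of the integrand is

$$
\frac1{x^3}\Big[\frac14+|c|^2-\frac12\mathrm{Re}\,c^2+\frac14|c|^4+\frac{\mathrm{Re}\,c}{4x}+\cdots\Big].
$$

In the range $1\ll x\ll1/y$, its $y^4$ term is $(\frac12-\frac1{12})y^4/x$. For $x\gtrsim1/y$ we have $|c|=O(y)$, and the $y$-dependent terms contribute $O(y^4)$. Thus

$$
\Lambda_{\rm S}=\Lambda_0+\frac5{12}\Big(\frac\lambda{v_F}\Big)^4\ln\frac{v_F}{\lambda}+O(\lambda^4/v_F^4). \tag{3.6}
$$

**(II) Weyl point.** At $y=1$, or $\lambda/v_F=4^{-1/3}$, the inner Fermi surface shrinks to a point. The closed form derived in Appendix A gives $\Lambda_{\rm S}\approx0.861$. Hence $T_c/T^*\approx0.423$, compared with $0.451$ without SOC.

**(III) Strong SOC.** For $y\gg1$ the dominant term of the integrand is $-2|c|^4\,\mathrm{si}(2x)\cos^2x/x^2$. It is concentrated at $x\sim1/y$, where $\mathrm{si}\simeq-\pi/2$.

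An angular average gives $|w(x)|^2=\int_0^2dq\,q(1-q^2/4)j_0(qx)$. Orthogonality of the $j_0$ then yields

$$
\int_0^\infty dx\,x^2|w|^4=\frac\pi2\int_0^2dq\,\Big(1-\frac{q^2}{4}\Big)^2=\frac{8\pi}{15}. \tag{3.7}
$$

The linear term of $\mathrm{si}(2x)$ adds a logarithm from $1/y\ll x\ll1$, and we find

$$
\Lambda_{\rm S}=\frac{8\pi^2}{15y}-\frac{4\ln y}{y^2}+O(y^{-2})\simeq\frac{8\pi^2}{45}\Big(\frac{v_F}\lambda\Big)^3. \tag{3.8}
$$

The suppression of $T_c$ is therefore not monotonic. Moderate spherical SOC strengthens it, and strong SOC removes it.

### B. EP and EO SOC in the BCS regime

**(I) EP case.** At fixed density, $G$ and $s$ both acquire the factor $e^{-ik_0z\sigma_z}$. It cancels in Eq. (2.7), so $\Lambda_{\rm EP}=\Lambda_0$ for every $\lambda$.

**(II) EO case.** Equation (2.7) determines $\Lambda_{\rm EO}$ at all $\lambda$. At strong SOC the Fermi surface is a thin torus of minor radius $p=\sqrt{4\pi n/k_0}$, and $N_0=mk_0/4\pi$.

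At distances $\rho\ll1/p$ from the $z$ axis, each kernel is $\frac12k_0[J_0+iJ_1](k_0\rho)$ times a two-dimensional free kernel evaluated at $|z|$. The two-dimensional Fermi-surface kernel is $J_0(pz)$. The two-dimensional polarization is $-(mp^2/4\pi)[J_0Y_0+J_1Y_1](p|z|)$ [18].

Since $J_0^2+J_1^2\to2/\pi k_0\rho$, the integral over $1/k_0\ll\rho\ll1/p$ is logarithmic. It gives

$$
\Lambda_{\rm EO}=\frac{4C}{\pi}\frac p{k_0}\ln\frac{k_0}p+O\Big(\frac p{k_0}\Big),\qquad
C=-\int_0^\infty dx\,J_0^2\,(J_0Y_0+J_1Y_1).
$$

The GMB suppression again disappears at strong SOC, now as $(v_F/\lambda)^{3/2}\ln(\lambda/v_F)$.

### C. Critical temperature across the crossover

We return to S SOC with $\kappa\ll1$ and fixed $\nu=\bar\mu/T$. There is no large Cooper logarithm in this region, so the full time dependence of $F_2$ is needed.

The spatial integral in Eq. (2.3) is dominated by $r\sim1/k_0$. There Eq. (2.9) reduces each kernel to $w(k_0r)$ times its local value. The remaining range contributes a fraction $O(\kappa)$ of $F_2$. Using Eq. (3.7),

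$$
F_2=-\frac{u^2}{2}\,\frac{32\pi^2}{15k_0^3}\int_0^\beta d\tau\,(gh-\varphi^2)^2_{r=0}.
$$

The short-time logarithm in this integral is proportional to $n^2$. It drops out of $b$, which is evaluated at fixed $n$.

Measure $q$ in units of $\sqrt{2mT}$ and energies in units of $T$. Put $t=T\tau$, $\xi=q^2-\nu$ and $\delta=\Delta^2/T^2$, and define

$$
H(t)=\int_{-\infty}^\infty dq\,\frac{e^{\xi t}}{e^\xi+1},\qquad
\Phi(t)=\frac12\int_t^{1-t}dt'\,H(t'),\qquad \theta=\Phi(0).
$$

With $\sigma=k_0^2\sqrt{2mT}/4\pi^2$, the local functions at fixed $n$ are

$$
h=\sigma[H(t)+\delta H_1(t)+\cdots],\qquad \varphi=\sigma\sqrt\delta\,\Phi(t)+\cdots .
$$

Also $n=2\sigma H(0)$ and $\Pi=\sigma\theta/T$.

To find $H_1$, write $\varphi_\xi=\sqrt\delta\,\Phi_\xi$. Equation (2.2) implies

$$
\partial_th_\xi=\xi h_\xi-\delta\,\Phi_\xi,\qquad
\partial_\delta h_\xi\big|_{\delta=0}=\frac{\partial_\xi h_\xi+\Phi_\xi}{2\xi}.
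$$

Hence $\partial_t\partial_\delta h_\xi=\frac12(\partial_\xi h_\xi-\Phi_\xi)$ at $\delta=0$. We integrate this over $q$ and denote $\partial_\nu$ by a dot.

The identity $h_\xi(0)+h_\xi(1)=1$ fixes the value at $t=0$ of the integrated derivative to be $\dot\theta/2$. Keeping $n$ fixed then requires $d\nu/d\delta=-\dot\theta/2\dot H(0)$. Therefore

$$
H_1(t)=\frac{\dot\theta}{2}\Big[1-\frac{\dot H(t)}{\dot H(0)}\Big]-\frac12\int_0^tdt'\,\big[\dot H(t')+\Phi(t')\big].
$$

We now differentiate $F_2$ and use the leading-order condition $|u|\sigma\theta=T$. This gives $b=\frac4{15}mk_0R(\nu)$, that is,

$$
\boxed{\;\frac1{a_{\rm eff}}=\frac1a-\frac{16\pi}{15}\,m\lambda\,R(\nu)\;} \tag{3.9}
$$

with

$$
R(\nu)=\frac1{\pi^2\theta^2}\int_0^1dt\,H(t)H(1-t)\big[\Phi(t)^2-2H(1-t)H_1(t)\big]. \tag{3.10}
$$

The integral converges, because $H(1-t)\sim t^{-1/2}$ and $H_1=O(t)$ at small $t$, while $H_1$ is bounded at $t=1$.

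The transition line follows in parametric form:

$$
T_c=\frac{2\theta^2}{\pi^2}\,\frac{k_0^4a_{\rm eff}^2}{m},\qquad
n=\frac{\theta H(0)}{\pi^3}\,k_0^4|a_{\rm eff}|. \tag{3.11}
$$

Its relative error is $O(\kappa^2)$, whereas mean-field theory has an error $O(\kappa)$.

**(I) BCS side.** For $\nu\to\infty$, the bracket in Eq. (3.10) equals $\theta^2[1+O(1/\ln\nu)]$ at the relevant times. After rescaling $q$ by $\sqrt\nu$,

$$
\int_0^1dt\,H(t)H(1-t)\to2\int_{|q|<1}dq\int_{|q'|>1}\frac{dq'}{q'^2-q^2}=\pi^2 .
$$

Thus $R\to1$ and $b\to4mk_0/15$. Equation (3.8) gives the same limit for $N_0\Lambda_{\rm S}$, so the two expansions agree where they overlap.

**(II) BEC side.** For $\nu\to-\infty$, $H(t)\simeq\sqrt{\pi/(1-t)}\,e^{\nu(1-t)}$ and $\theta\simeq\pi/(2\sqrt{|\nu|})$. The term $\dot H(t)/\dot H(0)$ dominates $H_1$. For $t\gg1/|\nu|$ the integrand of Eq. (3.10) becomes $\pi^{3/2}e^\nu\dot\theta/t$, which gives

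$$
R\simeq\frac{e^{\nu}\ln|\nu|}{\pi^{3/2}\sqrt{|\nu|}}. \tag{3.12}
$$

Screening therefore switches off with the fugacity of the unpaired fermions.

Thermally excited rashbons make up a fraction of order $\kappa^2e^{-\nu}$ of the gas. They become the leading correction when $e^\nu\lesssim\sqrt\kappa$. Equation (3.11) should not be continued beyond that point, where the pair contribution of the ladder theories [5–7] is needed.

### D. Pseudogap

In the $G_0G$ theory [5], $T_c$ differs from $T^*$ only through the pseudogap. At the transition,

$$
\Delta_{\rm pg}^2=Z^{-1}\zeta(3/2)\,(m_bT/2\pi)^{3/2}.
$$

In the crossover region the pair mass $m_b$ is of order $m$, and the residue factor $Z$ is of order $m^2k_0^2/\gamma^3$. Hence $\Delta_{\rm pg}^2/T_c^2=O(\kappa^2)$, in agreement with Sec. II D. The $G_0G$ theory predicts $T^*-T_c=O(\kappa^2T^*)$ and misses the larger term (3.9).

In the BCS regime the discrepancy is of order one, since the pseudogap is negligible while $T_c/T^*\to e^{-\Lambda}$. In both regimes the leading part of the interval between $T_c$ and $T^*$ comes from the medium correction to the pairing interaction. That interval is therefore not a measure of the pseudogap window at weak attraction.

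## IV. Summary

We have calculated the leading correction beyond ladder theories to the critical temperature of weakly attractive spin-orbit coupled Fermi gases in three dimensions. Equations (2.7) and (2.8) give the exact prefactor of $T_c$ in the BCS regime for any linear SOC. For spherical SOC it reduces to the single integral (3.4), which is not monotonic in $\lambda$.

For spherical SOC, Eqs. (3.9)–(3.11) extend the result through the point where the chemical potential crosses the band bottom, with relative error $O((m\lambda a)^2)$. The corresponding crossover calculation for Rashba SOC and the regime $m\lambda|a|\gtrsim1$ remain open.

## Appendix A: Screening exponent at the Weyl point

In this appendix let $t=2x$, $v=1/(it)$ and $E=e^{it}$. At $y=1$, Eq. (3.4) becomes $8\Lambda_{\rm S}=I_a+I_b$, with

$$
I_a=\frac12\,\mathrm{Im}\int_0^\infty dt\,v^3MB,\qquad
I_b=\mathrm{Re}\int_0^\infty dt\,v^2A^2B\,\mathrm{si}(t),
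$$

where

$$
\begin{aligned}
A&=1-v+vE^{-1},\\
B&=(2+v)^2E^{-1}-2v(2+v)E+v^2E^3,\\
M&=3(1-v)E+2v+(3v-1)E^{-1}-2vE^{-2}.
\end{aligned}
$$

The poles at $t=0$ cancel in each integrand. Each term may therefore be integrated by its finite part,

$$
\int_0^\infty dt\,v^jE^\omega\to\frac{\omega^{j-1}}{(j-1)!}\Big[\frac\pi2\,\mathrm{sgn}\,\omega+i\Big(\ln|\omega|-\sum_{l=1}^{j-1}\frac1l\Big)\Big]. \tag{A1}
$$

Expanding $MB$ gives

$$
I_a=\frac4{15}-\frac{24}5\ln2+\frac{171}{20}\ln3 .
$$

For $I_b$ we use $\mathrm{si}(t)=-\frac\pi2+\frac1{2i}\,\mathrm P\!\int_{-1}^1E^q\,dq/q$. Let $W_\omega(z)$ be the coefficient of $E^\omega$ in $v^2A^2B$ after the replacement $v^j\to z^{j-1}/(j-1)!$. The combinations $V_\omega(z)=W_\omega(z)-W_{-\omega}(-z)$ are

$$
\begin{aligned}
V_0&=-\tfrac83z^3+\tfrac1{15}z^5, &
V_1&=4z+\tfrac12z^3+\tfrac1{12}z^4-\tfrac1{60}z^5,\\
V_2&=-4z^2+\tfrac13z^4-\tfrac1{30}z^5, &
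V_3&=\tfrac56z^3-\tfrac14z^4+\tfrac1{60}z^5 .
\end{aligned}
$$

Equation (A1) then yields

$$
I_b=\frac15+\frac12\int_0^1\frac{dq}{q}V_0(q)\ln q
+\sum_{\omega=1}^3\Big[-\frac{\pi^2}4V_\omega(\omega)+\frac12\,\mathrm P\!\int_{-1}^1\frac{dq}q\,V_\omega(\omega+q)\ln(\omega+q)\Big].
$$

The constant $1/5$ collects the harmonic sums.

The values $V_\omega(\omega)$ are $137/30$, $-176/15$ and $63/10$. They multiply $\mathrm P\!\int_{-1}^1dq\,\ln(\omega+q)/q=2\chi_2(1/\omega)$, where $\chi_2(z)=\sum_{l\ge0}z^{2l+1}/(2l+1)^2$ and $\chi_2(1)=\pi^2/8$. The remaining integrals are elementary, and the sum is

$$
8\Lambda_{\rm S}(1)=\frac{23}{75}+\frac{1799}{225}\ln2-\frac{64}{25}\ln3+\frac{63\pi^2}{80}+\frac{63}{10}\chi_2\!\Big(\frac13\Big)-\frac{176}{15}\chi_2\!\Big(\frac12\Big)\approx6.889 . \tag{A2}
$$

## References

[1] D. M. Eagles, Phys. Rev. **186**, 456 (1969); P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

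[2] J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B **83**, 094515 (2011); New J. Phys. **14**, 043041 (2012).

[3] J. P. Vyasanakere, S. Zhang, and V. B. Shenoy, Phys. Rev. B **84**, 014512 (2011); H. Hu, L. Jiang, X.-J. Liu, and H. Pu, Phys. Rev. Lett. **107**, 195304 (2011); Z.-Q. Yu and H. Zhai, Phys. Rev. Lett. **107**, 195305 (2011).

[4] L. He and X.-G. Huang, arXiv:1202.1492.

[5] L. He, X.-G. Huang, H. Hu, and X.-J. Liu, arXiv:1303.4136.

[6] Z. Zheng *et al.*, arXiv:1407.3203; B. M. Anderson, C.-T. Wu, R. Boyack, and K. Levin, Phys. Rev. B **92**, 134523 (2015); L. Dell'Anna and S. Grava, arXiv:2104.00570; P. D. Powell, G. Baym, and C. A. R. Sá de Melo, arXiv:2201.11823.

[7] Y. Okajima, K. Takemoto, S. Iwasaki, and Y. Ohashi, arXiv:2611.23121.

[8] J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B **92**, 121111(R) (2015).

[9] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961); H. Heiselberg, C. J. Pethick, H. Smith, and L. Viverit, Phys. Rev. Lett. **85**, 2418 (2000).

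[10] H. Caldas *et al.*, arXiv:1512.03964.

[11] J. Lee and D.-H. Kim, arXiv:1701.02706.

[12] R. J. Furnstahl, H.-W. Hammer, and S. J. Puglia, arXiv:nucl-th/0612086.

[13] S.-X. Wang, H.-R. Chang, and J. Zhou, arXiv:1707.02381.

[14] K. Yang and S. Sachdev, Phys. Rev. Lett. **96**, 187001 (2006).

[15] S. Weinberg, Phys. Rev. **118**, 838 (1960).

[16] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999); P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[17] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[18] M. T. Béal-Monod, Phys. Rev. B **36**, 8835 (1987).
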